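\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{{\sf Ulrich bundles on\\ the Lagrangian Grassmannian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth projective variety of dimension $d$.
An Ulrich bundle on $Y$ is a non-zero vector bundle whose twists by
$\OO(-1),\ldots,\OO(-d)$ have no cohomology.
We prove that the complex Lagrangian Grassmannian $LG_n$ carries an
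Ulrich bundle for every $n$ and every polarization, and that the same
holds for all symplectic Grassmannians.
This answers a question of Eisenbud and Schreyer for these varieties.
The bundles come from commuting elements of the spin group algebra of a
symmetric group, and the identity that makes the construction work is
reduced to one for Ivanov's factorial Schur $Q$-functions.
As a corollary, a power of the Chow form of $LG_n$ is the determinant of
a matrix of linear forms.
\end{abstract}

\section{Introduction}

We work over $\C$. Let $r\geq2$, and equip $\C^r$ with a skew-symmetric
form of maximal rank. For $1\leq k\leq (r+1)/2$, the isotropic
$k$-dimensional subspaces form the \textit{symplectic Grassmannian}
$IG(k,r)$. It is a smooth projective variety of dimension
$k(r-k)-\binom k2$ (see \cite{Mi} for odd $r$), and we write $\OO(1)$ for
its Pl\"ucker line bundle. The \textit{Lagrangian Grassmannian} is
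$LG_n=IG(n,2n)$.

Let $Y$ be a projective variety of dimension $d$ with a very ample line
bundle $\OO(1)$. A non-zero coherent sheaf $\mathcal E$ on $Y$ is an
\textit{Ulrich sheaf} if
\begin{equation}\label{Ulrich}
H^i(Y,\mathcal E(-t))=0\qquad(i\geq0,\ 1\leq t\leq d).
\end{equation}
On a smooth variety such a sheaf is locally free.
Eisenbud and Schreyer \cite{ES1} asked whether Ulrich sheaves always
exist, and showed that they give determinantal formulas for Chow forms.
See \cite{Be} for an introduction. We prove the following.

\begin{thm}\label{main}
Every symplectic Grassmannian $IG(k,r)$, and in particular every
Lagrangian Grassmannian $LG_n$, carries an Ulrich bundle with respect to
$\OO(1)$.
\end{thm}

\begin{cor}\label{conseq}
Let $Y=IG(k,r)$ and $d=\dim Y$.

(i) $Y$ carries an Ulrich bundle with respect to $\OO(a)$ for every
$a\geq1$.

(ii) A positive power of the Chow form of $Y$ is the determinant of a
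matrix whose entries are linear forms on the Grassmannian of subspaces
of codimension $d+1$.

(iii) The cone of cohomology tables of coherent sheaves on $(Y,\OO(1))$
equals that of $\PP^d$.
\end{cor}

Each of these statements holds for any variety with an Ulrich sheaf:
see \cite{ES1} for (i) and (ii), and \cite{ES2} for (iii).

For the ordinary Grassmannian, the Borel--Weil--Bott theorem supplies
irreducible homogeneous Ulrich bundles. They were classified by Costa and
Mir\'o-Roig \cite{CM}. For the symplectic Grassmannians this method stops
at $k=2$. Fonarev \cite{F} showed that $IG(k,2n)$ has no irreducible
homogeneous Ulrich bundle when $k\geq3$, which excludes $LG_n$ for all
$n\geq3$. We know of no earlier construction that covers all $n$.

Our construction uses Schubert calculus instead. We realize $IG(k,r)$ as
an intersection of three Schubert varieties in a spinor variety, taken
with respect to flags that osculate a rational normal curve. We then find
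commuting matrices which satisfy the equations of this intersection and
have degree at most one in each of $d$ parameters. Any such family of
matrices gives an Ulrich sheaf.

The matrices are built from central idempotents of spin group algebras.
When all parameters coincide, their eigenvalues are governed by the
factorial Schur $Q$-functions of Okounkov and Ivanov \cite{Iv1,Iv2}.
These are the functions that Ikeda \cite{Ik} identified with the
equivariant Schubert classes of $LG_n$. The main algebraic step
(Lemma \ref{key}) shows that a quadratic identity which holds when the
parameters coincide holds in general. The identity we need then follows
from the generating series of the one-row functions, the same series that
gives the vanishing property in the Appendix of \cite{Ik}.

The model for our commuting elements is the Bethe subalgebra of
$\C[S_N]$, which Mukhin, Tarasov, and Varchenko \cite{MTV1,MTV2} related
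to Wronskians and to Schubert calculus on the ordinary Grassmannian.
Purbhoo \cite{P2} proved a bilinear identity in that algebra, and
Proposition \ref{bilinear} is a spin analogue of it. Karp and Purbhoo
\cite{KP} found elements of the Bethe subalgebra that satisfy the
Pl\"ucker relations and have degree at most one in each parameter.
The Wronski map of the spinor variety was studied in \cite{P1}, and the
odd elements (\ref{gaudin}) are close to the Dunkl operators of Wang
\cite{W}. The line bundle on $(\PP^1)^d$ used in
Proposition \ref{criterion} is the standard Ulrich bundle of
\cite{ES1,Be}.

The paper is arranged as follows. Section \ref{Pre} explains how commuting
matrices give an Ulrich sheaf. Section \ref{Geo} contains the geometry.
In Section \ref{Alg} we introduce the commuting elements and prove the key
lemma, and in Section \ref{Fac} we derive the bilinear identity.
Theorem \ref{main} is proved in Section \ref{Main}.

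The result has limits. Our bundles have very large rank, and we do not
claim that they are homogeneous. We do not treat general orthogonal
Grassmannians or flag varieties of higher Picard rank. Nor do we obtain a
counting rule for the Schubert structure constants of the symplectic flag
variety, such as Hodges and Yin \cite{HY} recently found in type $A$.

\section{Preliminaries}\label{Pre}

\subsection{Notation}
We write $[N]=\{1,\ldots,N\}$ and $\rho(j)=(j,j-1,\ldots,1)$, with
$\rho(0)$ the empty partition. A strict partition is identified with its
shifted diagram. The \textit{content} of the box in row $i$ and column $j$
is $j-i\geq0$. We denote by $g^{\la/\mu}$ the number of standard tableaux
of shifted shape $\la/\mu$. For quantities $\alpha_1,\ldots,\alpha_N$ and
$X\subset[N]$ we put $\alpha_X=\prod_{i\in X}\alpha_i$.

\subsection{Ulrich sheaves from commuting matrices}
Let $T_d=(\PP^1)^d$, with affine coordinates $z=(z_1,\ldots,z_d)$, and let
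$\mathcal L=\OO(1,\ldots,1)$. The sections of $\mathcal L$ are the
polynomials of degree at most one in each $z_i$.

Let $Y\subset\PP^s$ be a projective variety of dimension $d$.
A \textit{matrix parametrization} of $Y$ consists of a finite-dimensional
vector space $H\neq0$ and a linear map
$$
H^0(\PP^s,\OO(1))\longrightarrow \End(H)\otimes H^0(T_d,\mathcal L),
\qquad \ell\longmapsto M_\ell(z),
$$
with the following properties.

\smallskip
(M1) For each $z$, the matrices $M_\ell(z)$ commute.

(M2) They satisfy all homogeneous equations of $Y$.

(M3) For each $z\in T_d$, some $M_\ell(z)$ is a non-zero scalar.
\smallskip

A point of $Y$ is an \textit{eigenpoint at} $z$ if it has a representative
$y\in\C^{s+1}$ such that $M_\ell(z)h=\ell(y)h$ for some $h\neq0$ and all
$\ell$.

\begin{prop}\label{criterion}
If $Y$ has a matrix parametrization, then $Y$ carries an Ulrich sheaf.
Moreover, every point of $Y$ is an eigenpoint at some $z\in T_d$.
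\end{prop}

\begin{pf}
Let $\mathcal B\subset\End(H)\otimes\OO_{T_d}$ be the sheaf of algebras
generated locally by the matrices $M_\ell/\sigma$, where $\sigma$ is a
local generator of $\mathcal L$. It is coherent and commutative. Hence
$$q:\Sigma=\mathrm{Spec}\,\mathcal B\longrightarrow T_d$$
is finite and surjective, and $H\otimes\OO_{T_d}=q_*\mathcal F$ for a
coherent sheaf $\mathcal F$ with support $\Sigma$.

The $M_\ell$ are sections of $q^*\mathcal L$. By (M3) they have no common
zero, and by (M2) they define a morphism $f:\Sigma\to Y$ with
$f^*\OO(1)=q^*\mathcal L$. This line bundle is ample, so $f$ is finite.
Put
$$\mathcal E=f_*\bigl(\mathcal F\otimes q^*\OO(0,1,\ldots,d-1)\bigr).$$
The projection formula and the K\"unneth formula give
$$
H^*(Y,\mathcal E(-t))\cong
H\otimes\bigotimes_{i=1}^dH^*\bigl(\PP^1,\OO(i-1-t)\bigr).
$$
For $1\leq t\leq d$ the factor with $i=t$ vanishes. For $t=0$ no factor
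vanishes. Thus $\mathcal E$ is an Ulrich sheaf.

Since $\dim\Sigma=d$, the finite map $f$ is surjective. Let
$\xi\in\Sigma$. By Nakayama's lemma, $\xi$ lies in the support of the
restriction of $\mathcal F$ to the fibre of $q$ through $\xi$. This
restriction has finite length, so it has a non-zero element killed by the
maximal ideal of $\xi$. Therefore $f(\xi)$ is an eigenpoint at $q(\xi)$.
\end{pf}

\section{Symplectic Grassmannians and Schubert varieties}\label{Geo}

\subsection{The spinor variety}\label{spinor}
Fix $m\geq1$ and let $V$ be the space of polynomials in $u$ of degree at
most $2m$. The polynomial $(u-v)^{2m}$ is a non-degenerate symmetric
tensor in $V\otimes V$, so it determines a symmetric form on $V$. For any
$p\in\C$, the vectors $(u-p)^i$ and $(u-p)^j$ pair non-trivially exactly
when $i+j=2m$.

Let $\Sp$ be the variety of $m$-dimensional isotropic subspaces
$U\subset V$. It is irreducible of dimension $\binom{m+1}2$. We embed it
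by the generator $\OO(1)$ of its Picard group. The Pl\"ucker line bundle
$\det U^*$ is $\OO(2)$.

The non-zero elements of $U\in\Sp$ have $m$ distinct orders of vanishing
at $p$. No two of these orders, equal or not, add up to $2m$. Hence there
is a strict partition $\mu=\mu(U,p)\subset\rho(m)$ such that the set of
orders is
$$
O(\mu)=\{m+i\mid i\text{ is a part of }\mu\}\cup
\{m-i\mid i\in[m]\text{ is not a part of }\mu\}.
$$
The loci on which $\mu(U,p)$ is constant are the Schubert cells at $p$.
Let $F(p)\in\Sp$ be the space of polynomials divisible by $(u-p)^{m+1}$.
We need only the Schubert varieties
$$
X_j(p)=\{U\in\Sp\mid\dim U\cap F(p)\geq j\}
=\{U\in\Sp\mid\mu(U,p)\supset\rho(j)\}.
$$

In the basis $(u-p)^i$, the Pl\"ucker coordinate with index set $O(\la)$
is an extremal weight vector of $H^0(\Sp,\OO(2))$. It is therefore the
square of a linear form $\ell_{\la,p}\in H^0(\Sp,\OO(1))$. Writing a basis
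of $U$ in echelon form, we see that
\begin{equation}\label{triang}
\text{if }|\mu(U,p)|\geq|\la|,\text{ then }\quad
\ell_{\la,p}(U)\neq0\iff\mu(U,p)=\la.
\end{equation}

For empty $\la$, this Pl\"ucker coordinate is a constant multiple of the
value at $p$ of the Wronskian of $U$. Translations of $u$ form a unipotent
group of isometries of $V$, which acts on $\OO(1)$. Translating
$\ell_{\emptyset,0}$, we obtain linear forms $w_p$, depending polynomially
on $p$, with the following property: if $y$ represents $U\in\Sp$, then
$w_u(y)^2$ is a non-zero constant multiple of the Wronskian of $U$.

The Wronskian has degree at most $m(m+1)$, and its order at $p$ is
$\sum_{i\in O(\mu)}i-\binom m2=2|\mu|$, where $\mu=\mu(U,p)$. So $w_u(y)$
is a non-zero polynomial in $u$, and
\begin{equation}\label{order}
\deg_u w_u(y)\leq\dim\Sp,\qquad
\mathrm{ord}_{u=p}\,w_u(y)=|\mu(U,p)|.
\end{equation}

\subsection{An intersection of three Schubert varieties}
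Write $r=2n$ or $r=2n-1$, and let $1\leq k\leq n$. Take $m=2n-1$ and put
\begin{equation}\label{js}
j_1=2n-k-1,\qquad
j_2=\begin{cases}k-1&(r=2n),\\ k&(r=2n-1),\end{cases}\qquad
j_3=k-1.
\end{equation}

\begin{prop}\label{triple}
Let $p_1,p_2,p_3$ be distinct, and give
$$Y=X_{j_1}(p_1)\cap X_{j_2}(p_2)\cap X_{j_3}(p_3)$$
its reduced structure. Then $(Y,\OO(1))\cong(IG(k,r),\OO(1))$, and
$$\dim Y=\dim\Sp-\sum_{a=1}^3|\rho(j_a)|.$$
\end{prop}

\begin{pf}
Let $\widetilde V$ be the orthogonal sum of $V$ and a non-degenerate line,
so that $\dim\widetilde V=4n$. Recall the following standard facts. The
maximal isotropic subspaces $\Lambda\subset\widetilde V$ form two
families. Two of them lie in the same family exactly when their
intersection has even dimension. The map $\Lambda\mapsto\Lambda\cap V$
identifies either family with $\Sp$, and $\det\Lambda^*$ with $\OO(2)$.

Extend the $F(p_a)$ to maximal isotropic subspaces $L_a$ in one family.
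For $a\neq b$ we have $F(p_a)\cap F(p_b)=0$. So $\dim L_a\cap L_b$ is even
and at most one, hence zero. We may therefore write
$\widetilde V=W\oplus W$ with
$$L_1=W\oplus0,\qquad L_2=0\oplus W,\qquad L_3=\{(x,x)\mid x\in W\}.$$
The pairing of $L_1$ with $L_2$ is a non-degenerate form $\Omega$ on $W$.
It is skew-symmetric because $L_3$ is isotropic.

Identify $\Sp$ with the family on which
$\dim\Lambda\cap L_a\equiv k\pmod2$, and let $U=\Lambda\cap V$. The space
$U\cap F(p_a)$ has codimension at most one in $\Lambda\cap L_a$. By
parity, for $e\equiv k\pmod 2$ we get
$$\dim U\cap F(p_a)\geq e-1\iff\dim\Lambda\cap L_a\geq e.$$
Let $K_a\subset W$ correspond to $\Lambda\cap L_a$. The three spaces $K_a$
are pairwise orthogonal for $\Omega$.

Suppose that $r=2n$. Then $Y$ is defined by $\dim K_1\geq2n-k$ and
$\dim K_2,\dim K_3\geq k$. These conditions force $K_2=K_3=K_1^\perp$.
This space $I$ has dimension $k$, it is isotropic since $K_2\perp K_3$,
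and $\Lambda=I^\perp\oplus I$. Conversely, $I^\perp\oplus I$ lies in $Y$
for every $I\in IG(k,2n)$. The map $I\mapsto I^\perp\oplus I$ is a closed
embedding. It pulls $\det\Lambda^*$ back to $(\det I^*)^2$. The Picard
group of $IG(k,2n)$ has no torsion, so $\OO(1)$ pulls back to $\det I^*$.

For $r=2n-1$ there is the further condition that $I$ lies in the
hyperplane $F(p_2)$ of $L_2\cong W$. The form $\Omega$ has maximal rank on
this hyperplane, so we obtain $IG(k,2n-1)$.

The dimension formula follows from
$\binom{2n}2-\binom{2n-k}2-\binom k2=k(2n-k)$.
\end{pf}

\subsection{Differential operators}
The next lemma produces points of $\Sp$ from differential operators.
We write $D_u$ and $D_v$ for an operator $D$ acting in the variables $u$
and $v$.

\begin{lem}\label{kernel}
Let $D=\partial^m-e_1(u)\partial^{m-1}+\cdots$ be a differential operator
with rational coefficients. Suppose that $D_uD_v(u-v)^{2m}$ is a non-zero
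constant. Then the solutions of $Df=0$ form a point $U$ of $\Sp$, and
$e_1$ is the logarithmic derivative of the Wronskian of $U$.
\end{lem}

\begin{pf}
Let $U$ be the kernel of $D$ on $V$, so that $\dim U\leq m$. Since $D$
embeds $V/U$ in $\C(u)$, the image of $(u-v)^{2m}$ in
$(V/U)\otimes(V/U)$ has rank one. Equivalently, the form has rank one on
$U^\perp$. Hence
$$\dim U\cap U^\perp=\dim U^\perp-1=2m-\dim U\geq m.$$
So $U$ is isotropic of dimension $m$, and it is the whole space of
solutions. The last assertion is Abel's formula.
\end{pf}

\section{The spin group algebra}\label{Alg}

In this section and the next, $N$ is an arbitrary non-negative integer.

\subsection{Jucys--Murphy elements}
Let $\A_N$ be the superalgebra with odd generators $t_1,\ldots,t_{N-1}$
and relations
$$
t_i^2=1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad
t_it_j=-t_jt_i\quad(|i-j|>1).
$$
It is a twisted group algebra of $S_N$. For distinct $a,b\in[N]$ it
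contains odd elements $t_{ab}=-t_{ba}$, with $t_{i,i+1}=t_i$, such that
\begin{equation}\label{conj}
t_{ab}^2=1,\qquad t_{ab}\,t_{cd}\,t_{ab}=-t_{s(c)s(d)},
\end{equation}
where $s$ is the transposition $(a,b)$; see \cite[\S13.1]{Kl}. The
\textit{Jucys--Murphy elements} $J_i=\sum_{b<i}t_{bi}$ anticommute with
one another.

We use the following facts from the seminormal form \cite{N,VS}.

\smallskip
(S1) $\A_N$ is a direct sum of simple superalgebras $P^\la\A_N$, indexed
by the strict partitions $\la$ of $N$. Here $P^\la$ is an even central
idempotent.

(S2) A standard shifted tableau $\mathsf T$ of size $N$ is a chain of
strict partitions. Let $P_{\mathsf T}$ be the product of the corresponding
central idempotents of $\A_1\subset\cdots\subset\A_N$. The $P_{\mathsf T}$
are non-zero orthogonal idempotents with sum $1$. Those of the same shape
have the same rank in the regular representation.

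(S3) We have $J_i^2P_{\mathsf T}=\frac12c(c+1)P_{\mathsf T}$, where $c$ is
the content of the box containing $i$. The algebra
$P_{\mathsf T}\A_NP_{\mathsf T}$ is the Clifford algebra generated by the
elements $J_iP_{\mathsf T}$ with $c\neq0$.

(S4) If exchanging $i$ and $i+1$ in $\mathsf T$ gives a standard tableau
$\mathsf T'$, then $P_{\mathsf T'}t_iP_{\mathsf T}\neq0$.
\smallskip

For $X\subset[N]$, let $\A_X\cong\A_{|X|}$ be the subalgebra generated by
the $t_{ab}$ with $a,b\in X$. Let $P_X\in\A_X$ be the central idempotent of
the one-row partition $(|X|)$, and let $P_\emptyset=1$. By (\ref{conj})
and (S2),
\begin{equation}\label{PX}
t_{ab}P_Xt_{ab}=P_{s(X)},\qquad
P_XP_{X'}=P_{X'}P_X=P_{X'}\quad(X\subset X').
\end{equation}

\begin{lem}\label{central}
Let $0\leq b\leq N$. Suppose that an even element $K\in\A_N$ commutes with
all $J_i$ and with $t_i$ for all $i>b$, and that $K=KP_{[b]}$. Then
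$$K=\sum_\la\kappa_\la P^\la P_{[b]}$$
for some scalars $\kappa_\la$.
\end{lem}

\begin{pf}
A standard shifted tableau is determined by its sequence of contents. So
the $P_{\mathsf T}$ are polynomials in the $J_i^2$, and they commute with
$K$. An even central element of a Clifford algebra is a scalar. Hence (S3)
gives $K=\sum\kappa(\mathsf T)P_{\mathsf T}$.

Since $K=KP_{[b]}$, we have $\kappa(\mathsf T)=0$ unless $1,\ldots,b$ lie
in the first row of $\mathsf T$. Two such tableaux of the same shape are
joined by exchanges of $i$ and $i+1$, with $i>b$, through standard
tableaux. By (S4), these exchanges preserve $\kappa(\mathsf T)$.
\end{pf}

\subsection{Gaudin elements}
For parameters $z_1,\ldots,z_N$, put $e_0(u)=1$ and
\begin{equation}\label{ej}
e_j(u)=2\,j!\sum_{X\subset[N],\ |X|=j}\frac{P_X}{\prod_{i\in X}(u-z_i)}
\qquad(j\geq1).
\end{equation}
Define also the odd elements
\begin{equation}\label{gaudin}
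G_a=\sum_{b\neq a}\frac{t_{ba}}{z_a-z_b}\qquad(a\in[N]).
\end{equation}

\begin{lem}\label{commG}
Each $G_a$ commutes with each $e_j(u)$.
\end{lem}

\begin{pf}
Put $x_i=1/(u-z_i)$, so that $x_a-x_b=(z_a-z_b)x_ax_b$. By (\ref{PX}),
$t_{ba}$ commutes with $P_X$ if $X$ contains both or neither of $a$ and
$b$. If $X'$ contains neither, it also commutes with
$P_{X'\cup a}+P_{X'\cup b}$. Therefore
$$
\frac{[\,t_{ba},\ x_aP_{X'\cup a}+x_bP_{X'\cup b}\,]}{z_a-z_b}
=-x_ax_b\,[\,t_{ba},P_{X'\cup b}\,].
$$
Multiply by $x_{X'}$, sum over $b$ and $X'$, and write $X=X'\cup b$. We
get
$$
\Bigl[G_a,\sum_{|X|=j}x_XP_X\Bigr]
=-x_a\sum_{|X|=j,\ a\notin X}x_X\Bigl[\sum_{b\in X}t_{ba},\,P_X\Bigr].
$$
By (\ref{conj}), the element $\sum_{b\in X}t_{ba}$ anticommutes with the
generators of $\A_X$. So it commutes with the even element $P_X$, and
every term on the right vanishes.
\end{pf}

\subsection{The key lemma}
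Fix $u\neq v$ and put
$$\alpha_i=\frac{u-v}{u-z_i},\qquad\beta_i=\frac{u-v}{v-z_i}.$$
These functions satisfy $\alpha_i\beta_i=\beta_i-\alpha_i$. Given scalars
$\gamma_{ij}$ and $\gamma'_{ij}$ $(i,j\geq0)$ that do not depend on $N$,
define
$$
\Phi_N(z)=\sum_{X,X'\subset[N]}
\bigl(\gamma_{|X|,|X'|}\,P_XP_{X'}+\gamma'_{|X|,|X'|}\,P_{X'}P_X\bigr)\,
\alpha_X\beta_{X'}.
$$
This is a linear combination of the products $e_i(u)e_j(v)$ and
$e_j(v)e_i(u)$.

\begin{lem}\label{key}
Suppose that, for every $N\geq0$, the function $\Phi_N$ vanishes on the
diagonal $z_1=\cdots=z_N$. Then $\Phi_N=0$ for every $N$.
\end{lem}

\begin{pf}
Replace $\alpha_i\beta_i$ by $\beta_i-\alpha_i$ for each $i\in X\cap X'$.
This gives
$$\Phi_N=\sum_{A\cap B=\emptyset}K_{A,B}\,\alpha_A\beta_B,$$
where $K_{A,B}=K'_{A,B}+K''_{A,B}$ and
\begin{align*}
K'_{A,B}&=\sum_{A'\subset A,\ B'\subset B}(-1)^{|A'|}\,
\gamma_{|A\cup B'|,|B\cup A'|}\;P_{A\cup B'}P_{B\cup A'},\\
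K''_{A,B}&=\sum_{A'\subset A,\ B'\subset B}(-1)^{|A'|}\,
\gamma'_{|A\cup B'|,|B\cup A'|}\;P_{B\cup A'}P_{A\cup B'}.
\end{align*}
These are even elements of $\A_{A\cup B}$, and they do not depend on $N$.
Conjugation by $t_{ab}$ replaces $(A,B)$ by $(s(A),s(B))$ in both. In
particular, both commute with $\A_A$ and $\A_B$. By (\ref{PX}) we have
$K'_{A,B}P_B=K'_{A,B}$ and $P_BK''_{A,B}=K''_{A,B}$. It follows that
\begin{equation}\label{absorb}
K_{A,B}=K_{A,B}P_B.
\end{equation}

Suppose that some $K=K_{A,B}$ is non-zero. Choose it with $N=|A|+|B|$
minimal, and then with $b=|B|$ maximal. After relabelling, $B=[b]$ and
$A=[N]\setminus B$. By our choice,
\begin{equation}\label{minimal}
\Phi_N=\sum_{C\subset[N],\ |C|\leq b}
K_{[N]\setminus C,\,C}\;\alpha_{[N]\setminus C}\,\beta_C.
\end{equation}

\smallskip
\textit{Step 1: the form of $K$.}
Fix general values of $z_a$ for $a\in A$, and let $z_i\to v$ for all
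$i\in B$. For $i\in B$ we have $\alpha_i\to1$ and $\beta_i\to\infty$. Every
set $C\neq B$ in (\ref{minimal}) misses an element of $B$. Hence
$$\Phi_N/\beta_B\longrightarrow\alpha_AK.$$
For $a\in A$, the element $G_a$ has a finite limit. By Lemma \ref{commG},
$K$ commutes with this limit, which is
$$
\frac1{z_a-v}\sum_{i\in B}t_{ia}
+\sum_{i\in A,\ i\neq a}\frac{t_{ia}}{z_a-z_i}.
$$
The second sum lies in $\A_A$, so $K$ commutes with $\sum_{i\in B}t_{ia}$.
As $K$ also commutes with $\A_A$ and $\A_B$, it commutes with all $J_i$
and with $t_i$ for $i>b$. Lemma \ref{central} and (\ref{absorb}) now give
$$K=\sum_\la\kappa_\la P^\la P_B.$$

\textit{Step 2: the trace of $K$.}
On the diagonal, (\ref{minimal}) becomes
$$
0=\sum_{c=0}^b\alpha^{N-c}\beta^{c}\sum_{|C|=c}K_{[N]\setminus C,\,C},
$$
where $\alpha=\alpha_i$ and $\beta=\beta_i$ for all $i$. The ratio
$\beta/\alpha$ is not constant, so each inner sum is zero. The terms of
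the inner sum with $c=b$ are conjugate to $K$. Hence left multiplication
by $K$ has trace zero on each $P^\la\A_N$.

By Step 1, this trace is $\kappa_\la$ times the rank of the idempotent
$P^\la P_B$. So $\kappa_\la P^\la P_B=0$ for every $\la$, and $K=0$. This
is a contradiction.
\end{pf}

\begin{prop}\label{commute}
For all $i,j,u,v$ we have $e_i(u)e_j(v)=e_j(v)e_i(u)$.
\end{prop}

\begin{pf}
For $u\neq v$ the commutator is a multiple of $\Phi_N$, where
$\gamma_{ij}=1$, $\gamma'_{ij}=-1$, and all other coefficients are zero.
On the diagonal it vanishes, because $\sum_{|X|=j}P_X$ is central by
(\ref{PX}). Lemma \ref{key} applies. The case $u=v$ follows by continuity.
\end{pf}

\section{The factorial Schur $Q$-functions}\label{Fac}

Let $Q_j^*(x)$ be the one-row factorial Schur $Q$-function $Q_j(x|a)$ with
parameters $a_i=i-1$, and let $Q^*_0=1$. We need two results of Ivanov.
The first is the dimension formula of \cite{Iv1}. For a strict partition
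$\la$ of $N$ and $j\geq1$, it gives
\begin{equation}\label{dim}
Q_j^*(\la)=2\,N(N-1)\cdots(N-j+1)\,\frac{g^{\la/(j)}}{g^\la}.
\end{equation}
Both sides vanish for $j>\la_1$. The second is the generating series of
\cite[Theorem 8.2]{Iv2} (see also \cite[Appendix]{Ik}):
$$
\sum_{j\geq0}\frac{Q_j(x|a)\,\zeta^j}{\prod_{i=1}^j(1-a_{i+1}\zeta)}
=\prod_i\frac{1+x_i\zeta}{1-x_i\zeta}.
$$
Setting $a_i=i-1$, $x=\la$, and $\zeta=-1/s$, we obtain an identity of
rational functions of $s$:
\begin{equation}\label{series}
\sum_{j\geq0}\frac{(-1)^jQ_j^*(\la)}{(s+1)\cdots(s+j)}=\varphi(s),
\qquad\text{where }\ \varphi(s)=\prod_i\frac{s-\la_i}{s+\la_i}.
\end{equation}

\begin{lem}\label{diagonal}
If $z_1=\cdots=z_N=0$, then $e_j(u)$ acts on $P^\la\A_N$ as the scalar
$Q^*_j(\la)\,u^{-j}$.
\end{lem}

\begin{pf}
We may assume $1\leq j\leq N$. The even central element $\sum_{|X|=j}P_X$
acts on $P^\la\A_N$ as a scalar. Taking traces and using (S2), we find
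that this scalar is $\binom Njg^{\la/(j)}/g^\la$. Now compare (\ref{ej})
with (\ref{dim}).
\end{pf}

Suppose that $e_j=0$ for all $j>m$ on some module, and put
\begin{equation}\label{D}
D=\sum_{j=0}^m(-1)^je_j(u)\,\partial^{m-j}.
\end{equation}
Differentiating term by term gives
\begin{equation}\label{DD}
\frac{(-1)^m}{(2m)!}\,D_uD_v(u-v)^{2m}
=\sum_{i,j\geq0}(-1)^ie_i(u)e_j(v)\frac{(u-v)^{i+j}}{(i+j)!}.
\end{equation}

\begin{prop}\label{bilinear} (A bilinear identity)
For all $N$ and all $z_1,\ldots,z_N$, the following holds in $\A_N$:
$$
\sum_{i,j\geq0}(-1)^ie_i(u)e_j(v)\frac{(u-v)^{i+j}}{(i+j)!}=1.
$$
\end{prop}

\begin{pf}
The difference of the two sides has the form $\Phi_N$, with coefficients
independent of $N$. By Lemma \ref{key} we may assume that all $z_i$ are
equal, and after a translation that they are zero.

Fix $\la$ and an integer $m\geq N$, and form the operator (\ref{D}) on
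$P^\la\A_N$. By Lemma \ref{diagonal} and (\ref{series}),
$$Du^{m+s}=\delta(s)\,u^s,\qquad\delta(s)=(s+1)\cdots(s+m)\,\varphi(s),$$
and $\delta$ is a polynomial. Since $\varphi(s)\varphi(-s)=1$, we have the
polynomial identity
$$\delta(s)\delta(-s)=\prod_{i=1}^m(i^2-s^2).$$
Expand $(u-v)^{2m}$ in the monomials $u^{m+s}v^{m-s}$ with $|s|\leq m$.
The operator $D_uD_v$ kills all of them except the one with $s=0$. Hence
$$D_uD_v(u-v)^{2m}=(-1)^m\binom{2m}m(m!)^2=(-1)^m(2m)!,$$
and (\ref{DD}) gives the result.
\end{pf}

\section{Construction of the bundles}\label{Main}

\subsection{Commuting spinor coordinates}
We return to the notation of \S\ref{spinor}. Take
$$
N=\binom{m+1}2=\dim\Sp,\qquad H=P^{\rho(m)}\A_N,\qquad
\tau(u)=\prod_{i=1}^N(u-z_i).
$$
By (S2), $P_X$ acts on $H$ as zero when $|X|>m$. So the operator (\ref{D})
is defined on $H$, and its coefficient $e_1$ is the scalar $2\tau'/\tau$.

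\bigskip
\textbf{Example.} Let $m=2$, so that $N=3$. Then $P_X=1$ for $|X|\leq2$,
and $\tau D=\tau\partial^2-2\tau'\partial+2\tau''$. For $\tau=u^3$ the
solutions are spanned by $u^3$ and $u^4$, so they form the point $F(0)$
of $\Sp$.

\begin{prop}\label{param}
There is a matrix parametrization $\ell\mapsto M_\ell(z)$ of $\Sp$ on the
space $H$ with the following properties.

(i) $M_{w_c}=\tau(c)\cdot\mathrm{id}$ for every $c\in\C$.

(ii) For $z\in\R^N$, the $M_\ell(z)$ are simultaneously diagonalizable.

(iii) Let $y$ represent $U\in\Sp$. Then $U$ is an eigenpoint at $z$ if and
only if $z_1,\ldots,z_N$ are the roots of $w_u(y)$ in $\PP^1$, in some
order. Here $w_u(y)$ is regarded as a binary form of degree $N$.
\end{prop}

\begin{pf}
Choose a Hermitian inner product on $H$ for which the $t_i$ are unitary.
Each $\A_X$ is then closed under adjoints, so its central idempotent $P_X$
is self-adjoint.

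Let $z\in\R^N$. The coefficients of the polynomials $\tau(u)e_j(u)$ are
self-adjoint, and they commute by Proposition \ref{commute}. So $H$ is the
direct sum of their joint eigenspaces $H_\chi$. On $H_\chi$ the operator
$D$ has scalar coefficients. By Proposition \ref{bilinear}, (\ref{DD}),
and Lemma \ref{kernel}, its solutions form a point $U_\chi\in\Sp$ whose
Wronskian is proportional to $\tau^2$. Let $y_\chi$ be the representative
of $U_\chi$ with $w_u(y_\chi)=\tau(u)$. We define $M_\ell(z)$ for real $z$
by
\begin{equation}\label{defM}
M_\ell(z)=\ell(y_\chi)\cdot\mathrm{id}\quad\text{on }H_\chi.
\end{equation}

We claim that $M_\ell$ extends to a section of
$\End(H)\otimes\mathcal L$ on $T_N$. Fix $c\in\C$. A point $U\in\Sp$ with
$w_c(U)\neq0$ has a unique basis
$$f_i=(u-c)^i+\sum_{h=m}^{2m}a_{ih}(u-c)^h\qquad(0\leq i<m).$$
The $a_{ih}$ generate the coordinate ring of this affine open set. In
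particular $\ell/w_c$ is a polynomial in the $a_{ih}$. If $U$ is the
solution space of a monic operator of order $m$ that is regular at $c$,
then solving the equation in power series expresses each $a_{ih}$ as a
universal polynomial in the derivatives at $c$ of the coefficients.

Hence there is a polynomial $\Psi$, depending only on $\ell$ and $c$, such
that
$$M_\ell(z)=\tau(c)\,\Psi\bigl(e_j(c),e_j'(c),e_j''(c),\ldots\bigr)$$
for all real $z$ with $\tau(c)\neq0$. The arguments of $\Psi$ are
polynomials in the functions $1/(c-z_i)$. These are regular on the open
set $\{z\in T_N\mid z_i\neq c\text{ for all }i\}$, and $\tau(c)$ generates
$\mathcal L$ there. So $M_\ell$ extends to this open set. As $c$ varies,
these sets cover $T_N$. The extensions agree because $\R^N$ is Zariski
dense, and the claim follows.

By (\ref{defM}), linearity in $\ell$ and the properties (M1), (M2), and
(i) hold for real $z$. Hence they hold everywhere. Property (M3) follows
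from (i), and (ii) is clear from (\ref{defM}).

It remains to prove (iii). If $U$ is an eigenpoint at $z$, then (i) shows
that the $z_i$ are the roots of $w_u(y)$. By Proposition \ref{criterion},
every $U$ is an eigenpoint for some ordering of its roots. By (\ref{PX}),
conjugation by $t_{ab}$ exchanges $z_a$ and $z_b$ in every $e_j(u)$, and
therefore in every $M_\ell$. So $U$ is an eigenpoint for every ordering.
\end{pf}

\subsection{Proof of Theorem \ref{main}}
Take $m=2n-1$ and three distinct real numbers $p_1,p_2,p_3$. Let
$Y\subset\Sp$ be the variety of Proposition \ref{triple}, and put
$$\la^a=\rho(j_a),\qquad \ell_a=\ell_{\la^a,p_a},\qquad d=\dim Y.$$
Then $N=d+|\la^1|+|\la^2|+|\la^3|$. By Propositions \ref{criterion} and
\ref{triple}, it is enough to find a matrix parametrization of $Y$.

In the matrices of Proposition \ref{param}, keep $z_1,\ldots,z_d$ as
variables. Set $|\la^a|$ of the remaining variables equal to $p_a$, for
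$a=1,2,3$. We obtain commuting sections $M_\ell$ of
$\End(H)\otimes\mathcal L$ on $T_d$. We shall find a non-zero subspace of
$H$, independent of $z$, on which they satisfy the equations of $Y$.

\smallskip
\textit{Step 1: the subspace.}
Let $z\in\R^d$ have $z_i=p_a$ for some $i$. By
Proposition \ref{param}\,(iii) and (\ref{order}), every eigenpoint $U$ at
$z$ satisfies $|\mu(U,p_a)|>|\la^a|$. So $\ell_a(U)=0$ by (\ref{triang}).
The matrix $M_{\ell_a}(z)$ is diagonalizable, hence it is zero. Thus
$M_{\ell_a}$ is divisible by each $z_i-p_a$. It has degree at most one in
each variable, so
\begin{equation}\label{const}
M_{\ell_a}(z)=R_a\prod_{i=1}^d(z_i-p_a)
\end{equation}
with a constant matrix $R_a$. The $R_a$ commute with one another and with
all $M_\ell(z)$. Therefore
$$H'=R_1R_2R_3\,H$$
is stable under all $M_\ell(z)$.

\smallskip
\textit{Step 2: $H'\neq0$.}
By (\ref{order}), the rule $y\mapsto w_u(y)$ maps $Y$ to the projective
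space of polynomials of degree at most $N$ that are divisible by
$\prod_a(u-p_a)^{|\la^a|}$. This space has dimension $d$. The map is given
by linear forms with no common zero, so it is finite, and hence
surjective.

Choose $z\in\R^d$ with all $z_i\notin\{p_1,p_2,p_3\}$, and choose a point
$U\in Y$ that maps to
$$\prod_{a=1}^3(u-p_a)^{|\la^a|}\prod_{i=1}^d(u-z_i).$$
Then $\mu(U,p_a)\supset\la^a$ and $|\mu(U,p_a)|=|\la^a|$. So
$\mu(U,p_a)=\la^a$, and $\ell_a(U)\neq0$ for $a=1,2,3$. By
Proposition \ref{param}\,(iii), $U$ is an eigenpoint at $z$. Hence
$M_{\ell_1}M_{\ell_2}M_{\ell_3}\neq0$, and so $H'\neq0$.

\smallskip
\textit{Step 3: the equations of $Y$.}
Let $z\in\R^d$ again have all $z_i\notin\{p_1,p_2,p_3\}$. By (\ref{const})
and Proposition \ref{param}\,(ii), the space $H'$ is the sum of those
joint eigenspaces whose eigenpoint $U$ has $\ell_a(U)\neq0$ for all $a$.
Such a point has $|\mu(U,p_a)|=|\la^a|$. So (\ref{triang}) gives
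$\mu(U,p_a)=\la^a$, and $U\in Y$. Thus the restrictions of the $M_\ell(z)$
to $H'$ satisfy the equations of $Y$. By Zariski density this holds for
all $z\in T_d$.

\smallskip
We have proved (M1) and (M2) on $H'$. For $c\notin\{p_1,p_2,p_3\}$, the
matrix $M_{w_c}$ is a non-zero constant times the scalar
$\prod_{i=1}^d(c-z_i)$, and this gives (M3). So $Y\cong IG(k,r)$ carries
an Ulrich sheaf. It is a vector bundle because $Y$ is smooth.
\hfill$\square$

\end{document}
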